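\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bw}{{\bar w}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\bxi}{{\bar\xi}}
\newcommand{\bze}{{\bar\zeta}}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\osc}{osc}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:}}{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof: }}{\hfill$\blacksquare$\end{trivlist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
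\end{center}

\begin{center}
{\LARGE\bf Generalised Calabi--Yau metrics, localised fivebranes and Ramond--Ramond fields}

\vspace{30pt}
{\bf ABSTRACT}
\end{center}
We prove that every algebraic hypersurface of $\C^n$, with arbitrary singularities and positive multiplicities, is the source of an asymptotically flat generalised Calabi--Yau metric on $\C^{n+1}$ which is smooth away from the source. For $n=2$ this yields fully localised supergravity solutions for NS5--branes and D5--branes which intersect or wrap an arbitrary plane algebraic curve.

\section{Introduction}

In Hitchin's generalised geometry~\cite{hi}, a supersymmetric background of type II supergravity is encoded in two differential forms $\rho_0$, $\rho_1$ of mixed degree. Jeschek and Witt~\cite{jw} worked out this dictionary for generalised $SU(m)$--structures. Without Ramond--Ramond fields the supersymmetry equations read
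\begin{equation}\label{int}
d_H\rho_0=0,\qquad d_H\rho_1=0,\qquad d_H=d+H\wedge,
\end{equation}
and their solutions are Gualtieri's generalised Calabi--Yau metrics~\cite{gu}. Jeschek and Witt showed that~(\ref{int}) forces $H=0$ on a compact manifold, and they turned to Ramond--Ramond fields to obtain backgrounds with flux. In string theory both kinds of flux are produced by branes. This suggests an existence problem of Calabi's type in which the source is prescribed. Given a calibrated submanifold $Z$ of flat space, is there a supersymmetric background which is smooth off $Z$, is flat at large distance from $Z$, and has a flux whose differential is the current of integration over $Z$?

\bigskip

For parallel flat branes the equations are linear, and the solution is classical~\cite{chs}. As soon as the branes bend or cross, they become fully nonlinear. For fivebranes on a holomorphic curve in $\C^2$, the supersymmetry conditions reduce to a single equation for a function $K(z,w)$ on $\C^2\times\C$,
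\begin{equation}\label{main}
K_{w\bw}+\det(K_{i\bj})=-\pi\,s(z)\,\delta_0(w),\qquad s=\sum_aN_a\log|f_a|^2.
\end{equation}
Here $f_a=0$ are the components of the curve and $N_a>0$ are their charges. The reduction is due to Fayyazuddin and Smith~\cite{fs} for M5--branes, and was extended to other branes by Gomberoff, Kastor, Marolf and Traschen~\cite{gkmt} and by Lunin~\cite{lu}.

Whether~(\ref{main}) can be solved has been asked since 1999. In~\cite{gkmt} the expansion in the charges is found to be well behaved at second order for fivebranes, but to break down for D$p$--branes with $p\leq3$, for which localised solutions are not expected~\cite{mp}. The arguments for existence in~\cite{lu} are also perturbative. The explicit solutions surveyed in~\cite{sm} either smear some of the branes or describe only a near--horizon region. Recent work~\cite{bfsw,vh} still treats the existence of a localised, asymptotically flat solution for two intersecting D--branes as unknown. On the mathematical side, the equation without source is a non--concave Monge--Amp\`ere equation~\cite{hlruz,sw}. The existence theory for generalised Calabi--Yau metrics in~\cite{afsu,st} concerns compact manifolds, where the solutions are K\"ahler. To our knowledge, no existence theorem has been available for~(\ref{main}) with curved or intersecting sources.

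\bigskip

We solve~(\ref{main}) on $\C^n\times\C$, for every $n\geq2$, all polynomials $f_a$ and all positive charges (Theorem~\ref{central}). There is no smallness, smoothness or genericity assumption. If $Z_a=\{f_a=0,\,w=0\}$ and $Z=\bigcup Z_a$, we obtain a smooth solution of~(\ref{int}) on $\C^{n+1}\setminus Z$ with
\[
dH=4\pi^2\sum_aN_a[Z_a]
\]
as currents on $\C^{n+1}$. Its metric differs from the flat one by $O(\varrho^{-2})$, where $\varrho$ is the distance to $Z$. For $n=2$ this is a background of NS5--branes. Its S--dual is a background of D5--branes, in which $H$ becomes the Ramond--Ramond $3$--form.

\bigskip

We smear the source and derive estimates which survive as the smearing is removed. Positivity of the charges makes $K-|z|^2$ plurisubharmonic in $z$. The Chern--Levine--Nirenberg inequality then controls the nonlinear term, by an induction which descends from infinite to finite scales. The delicate step is to exclude spurious singularities in the hyperplane $w=0$. We use a maximum principle with a logarithmic weight, in the manner of Tsuji~\cite{ts}. The error which the weight creates is absorbed by the variation of $K$ under dilations of $w$. The subsolutions to which we apply this go back to Streets and Warren~\cite{sw}, and their logarithmic form is a case of the Schwarz lemma in~\cite{gjs}. We prove the versions with source that we need.

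\bigskip

The result has limits. All branes lie in one complex hyperplane. We do not prove uniqueness, we do not determine the asymptotic geometry of the throat along $Z$, and we do not treat M5--branes localised in eleven dimensions.

\bigskip

Our conventions are as follows. Subscripts denote complex derivatives in $(z,w)\in\C^n\times\C$. We put $\Delta_z=\sum\partial_i\db_i$, $\Delta_w=\partial_w\partial_\bw$ and $\Delta=\Delta_z+\Delta_w$. The symbol $\nabla$ stands for all Euclidean derivatives, and $B_R$ is a ball of radius $R$ in $\C^n$. Unless stated otherwise, constants $C$ depend only on $n$, the charges and the degrees of the $f_a$.

Section~\ref{gcy} reduces~(\ref{int}) to a scalar equation, and Section~\ref{branes} introduces the sources. The local theory of the equation is developed in Section~\ref{local}. Section~\ref{exist} contains the existence theorem and its proof.

\section{Generalised Calabi--Yau metrics}\label{gcy}

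\subsection{Pure spinors}

We recall the notions we need from~\cite{gu,jw}. A complex pure spinor $\rho$ for $TM\oplus T^*M$ with non--vanishing Mukai pairing $\langle\rho,\bar\rho\rangle$ defines an almost generalised complex structure. A pair $(\rho_0,\rho_1)$ is a {\em generalised Calabi--Yau metric} if the two structures commute, their product defines a generalised metric, and $\langle\rho_0,\bar\rho_0\rangle$ is a constant multiple of $\langle\rho_1,\bar\rho_1\rangle$. If $h$ is the underlying Riemannian metric, the {\em dilaton} $\phi$ is defined up to a constant by requiring $\langle\rho_0,\bar\rho_0\rangle$ to be a constant multiple of $e^{-2\phi}\mathrm{vol}_h$. The pair is {\em integrable} if~(\ref{int}) holds for a closed $3$--form $H$.

\subsection{The commuting ansatz}

Let $K$ be a real function on an open subset of $\C^n\times\C$. Throughout the paper we write
\[
g=(K_{i\bj}),\qquad W=\det g,
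\]
and we assume $g>0$. Define
\begin{equation}\label{ansatz}
\begin{array}{c}
\omega_z=\frac{\ii}{2}\sum g_{i\bj}\,dz_i\wedge d\bar z_j,\quad\omega_w=\frac{\ii}{2}W\,dw\wedge d\bw,\quad H=\ii(\partial-\db)(\omega_z+\omega_w),\\[6pt]
\rho_0=dz_1\wedge\ldots\wedge dz_n\wedge e^{\ii\omega_w},\qquad\rho_1=dw\wedge e^{\ii\omega_z}.
\end{array}
\end{equation}
Since $\omega_z$ is closed in the $z$--directions,
\begin{equation}\label{bianchi}
dH=-\ii\,\partial_z\db_z(K_{w\bw}+W)\wedge\ii\,dw\wedge d\bw.
\end{equation}
The next statement is well known~\cite{hlruz}.

\begin{prp}\label{reduce}
If $K_{w\bw}+W=0$, then $(\rho_0,\rho_1)$ is an integrable generalised Calabi--Yau metric with
\[
h=\sum g_{i\bj}\,dz_i\,d\bar z_j+W|dw|^2,\qquad e^{2\phi}=W.
\]
\end{prp}
\begin{prf}
At each point the pair is the product of the standard K\"ahler pairs on $\C^n$ and on $\C$, with the two members interchanged on the second factor. It therefore defines the metric $h$. Both Mukai pairings are constant multiples of $W$ times the Euclidean volume form, whereas $\mathrm{vol}_h$ is $W^2$ times that form. By~(\ref{bianchi}), $H$ is closed. Modulo the $dz_i$ we have $H\equiv-\ii\db\omega_w\equiv-\ii\,d\omega_w$, so $d_H\rho_0=(H+\ii\,d\omega_w)\wedge\rho_0=0$. Modulo $dw$ we have $H\equiv-\ii\db\omega_z\equiv-\ii\,d\omega_z$, so $d_H\rho_1=0$.
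\end{prf}

Adding to $K$ the product of a pluriharmonic function of $z$ and a harmonic function of $w$ changes neither the equation nor the data~(\ref{ansatz}).

\section{Fivebranes and Ramond--Ramond fields}\label{branes}

\subsection{Sources}

Fix non--constant polynomials $f_1,\ldots,f_p$ on $\C^n$ and real numbers $N_a>0$. Let $s=\sum N_a\log|f_a|^2$, let $\Sigma\subset\C^n$ be the union of the zero sets of the $f_a$, and let $Z=\Sigma\times\{0\}$. We write $\varrho_\Sigma(z)$ for the distance to $\Sigma$ and $\varrho(z,w)$ for the distance to $Z$.

Suppose that $g$ and $W$ are locally integrable and that~(\ref{main}) holds in the sense of distributions. Then~(\ref{bianchi}) and the Poincar\'e--Lelong formula give
\begin{equation}\label{charge}
dH=4\pi^2\sum_aN_a[Z_a].
\end{equation}
The right hand side of~(\ref{main}) is supported on the whole hyperplane $w=0$. Off $Z$, however, it is removed by replacing $K$ with $K+s\log|w|^2$, and this does not change $g$.

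\bigskip

Let $n=2$, and let $\eta$ be the Minkowski metric on $\R^{1,3}$. Away from $Z$, the data $(\eta+h,H,\phi)$ form a supersymmetric solution of type II supergravity~\cite{gmw,hlruz}. For integers $N_a$, equation~(\ref{charge}) says in units with $\alpha'=1$ that $N_a$ NS5--branes wrap $Z_a$. The S--duality of type IIB supergravity turns this into the solution with
\begin{equation}\label{dfive}
ds^2=W^{-1/2}(\eta+h),\qquad e^{2\Phi}=W^{-1},\qquad F_3=H
\end{equation}
and vanishing NS--NS flux, where $\Phi$ is the new dilaton. The Ramond--Ramond field $F_3$ is now sourced by D5--branes. In contrast with the product ansatz of~\cite{jw}, this metric is warped.

\begin{ex}
For $s=N\log|z_1|^2$, the solution of~\cite{chs} has $g=\mathrm{diag}(W,1,\ldots,1)$ with $W=1+N/(|z_1|^2+|w|^2)$.
\end{ex}

\subsection{The potential of the source}

Let $\chi\geq0$ be a smooth radial function of integral $1$ supported in the unit ball of $\C^n$. Put $\chi_r=r^{-2n}\chi(\cdot/r)$ and $s_r=s*\chi_r$.

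\begin{lem}\label{pot}
For all $r,R,t>0$ the following hold.

{\rm(i)} $s_r$ is plurisubharmonic and $s\leq s_r$, with equality where $\varrho_\Sigma\geq r$.

{\rm(ii)} $|\nabla^ls_r|\leq C_lr^{-l}$ for $l\geq1$, and $|\nabla s|\leq C/\varrho_\Sigma$.

{\rm(iii)} Where $0<\varrho_\Sigma\leq r$,
\[
C^{-1}\log(r/\varrho_\Sigma)-C\leq s_r-s\leq C\log(r/\varrho_\Sigma)+C.
\]

{\rm(iv)} On any ball, $\osc_{B_R}e^{t\Delta_z}s_r\leq C\log(1+R/\sqrt t)$.
\end{lem}
\begin{prf}
Part (i) is the mean value property. For polynomials $f\neq0$ of bounded degree, the mean of $\log|f|$ over a ball differs from $\log\sup|f|$ on that ball by a bounded amount. This follows from affine invariance and the compactness of the unit sphere in the space of polynomials. Hence $s$, and with it $s_r$, has bounded mean oscillation.

This gives the first bound in (ii), and $|s_r-s_{r'}|\leq C(1+|\log(r/r')|)$. Together with (i) these imply the second bound in (ii) and the upper bound in (iii). For the lower bound, some $f_a$ vanishes at distance $\varrho_\Sigma$ from $z$, so that $|f_a(z)|\leq C(\varrho_\Sigma/r)\sup_{B_r(z)}|f_a|$.

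Bounded mean oscillation also yields $|\nabla e^{t\Delta_z}s_r|\leq Ct^{-1/2}$ and $|\partial_te^{t\Delta_z}s_r|\leq C/t$. The first inequality proves (iv) for $t\geq R^2$. For $t<R^2$, integrate the second from $t$ to $R^2$.
\end{prf}

\section{The scalar equation}\label{local}

In this section $K$ is a smooth solution of
\begin{equation}\label{inhom}
K_{w\bw}+W+\sigma=0
\end{equation}
with $g>0$, for some real function $\sigma$. The linearised operator is
\[
L=\Delta_w+Wg^{i\bj}\partial_i\db_j.
\]
Norms of tensors in the $z$--directions carrying a subscript $g$ are taken with respect to $g$.

\subsection{Subsolutions}

Put $\psi=\log W$. Differentiating~(\ref{inhom}) along constant complex vector fields $\alpha$ and $\beta$ gives
\begin{equation}\label{diff}
LK_\alpha=-\sigma_\alpha,\qquad LK_{\alpha\beta}=-\sigma_{\alpha\beta}+W\big(\tr(g^{-1}g_\alpha g^{-1}g_\beta)-\psi_\alpha\psi_\beta\big).
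\end{equation}
For constant $(\xi,p)\in\C^n\times\C$ define
\[
P=P_{\xi,p}=g_{\xi\bxi}+\frac{|K_{\xi\bw}+p|^2}{W},\qquad c=\frac{K_{\xi\bw}+p}{W}.
\]
As a function of $(\xi,p)$, $P$ is a positive Hermitian form of determinant $\det g/W=1$. Summing $P_{\xi,0}$ over the coordinate vectors, we obtain
\[
Q=\tr g+\frac1W\sum_i|K_{i\bw}|^2.
\]

\begin{lem}\label{sub}
{\rm(i)} Let $\theta$ be a constant $(1,0)$--form in $z$, and $\theta^\sharp$ its dual vector with respect to $g$. Then $L|\theta|_g^2\geq(\sigma_{i\bj})(\theta^\sharp,\theta^\sharp)$.

{\rm(ii)} We have
\[
LP\geq-\frac{n|\sigma_\xi|^2}{W}-\sigma_{\xi\bxi}-2\re(\bar c\,\sigma_{\xi\bw})+|c|^2Wg^{i\bj}\sigma_{i\bj}.
\]

{\rm(iii)} If $\sigma=0$, then $L\log Q\geq0$ and $L(wK_w)=-W$.
\end{lem}
\begin{prf}
(i) Work in a constant frame which is unitary for $g$ at the given point, with $\theta$ the first covector. Differentiating the inverse matrix and discarding non--negative terms,
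\[
L|\theta|_g^2\geq-Lg_{1\bar1}+W\sum_{i,l}|\partial_ig_{1\bar l}|^2.
\]
By~(\ref{diff}), $-Lg_{1\bar1}\geq\sigma_{1\bar1}-W\sum|\partial_1g_{i\bar l}|^2$. The two sums agree, since $\partial_ig_{1\bar l}=\partial_1g_{i\bar l}$.

(ii) Fix a point, let $c_0$ be the value of $c$ there, and put $\partial_\zeta=\partial_\xi+c_0\partial_w$. By~(\ref{inhom}),
\begin{equation}\label{envelope}
P=K_{\zeta\bze}+|c_0|^2\sigma+2\re(\bar c_0p)+W|c-c_0|^2.
\end{equation}
At the chosen point, the last term contributes
\[
W\big(|c_w|^2+|c_\bw|^2+W|\partial_zc|_g^2+W|\db_zc|_g^2\big)
\]
to $LP$. Differentiating $W(c-c_0)=K_{\xi\bw}+p-c_0W$ in $w$ and using~(\ref{inhom}), we find $Wc_w=-W\psi_\zeta-\sigma_\xi$ at that point. Hence $W|c_w|^2$ cancels the negative term $-W|\psi_\zeta|^2$ coming from~(\ref{diff}), and
\begin{equation}\label{exact}
\begin{aligned}
LP={}&W|g_\zeta|_g^2+W|c_\bw|^2+W^2\big(|\partial_zc|_g^2+|\db_zc|_g^2\big)+2\re(\psi_\zeta\overline{\sigma_\xi})+\frac{|\sigma_\xi|^2}{W}\\
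&-\sigma_{\xi\bxi}-2\re(\bar c\,\sigma_{\xi\bw})+|c|^2Wg^{i\bj}\sigma_{i\bj}.
\end{aligned}
\end{equation}
Now use $|\psi_\zeta|^2\leq n|g_\zeta|_g^2$.

(iii) If $\sigma=0$, then $W(c-c_0)=K_{\zeta\bw}+p$. At the chosen point,~(\ref{envelope}) gives
\[
P_i=\partial_\zeta g_{i\bxi}+\bar c\,Wc_i,\qquad P_\bw=W(c_\bxi+\bar c\,c_\bw).
\]
As $P=g_{\xi\bxi}+W|c|^2$, the Cauchy--Schwarz inequality yields
\[
|\partial_zP|_g^2\leq P\big(|g_\zeta|_g^2+W|\partial_zc|_g^2\big),\qquad|P_\bw|^2\leq P\big(W^2|\db_zc|_g^2+W|c_\bw|^2\big).
\]
By~(\ref{exact}), $|P_w|^2+W|\partial_zP|_g^2\leq P\,LP$. This says that $L\log P\geq0$ whenever $(\xi,p)\neq0$. The property passes to sums, and hence to $Q$. Finally, $L(wK_w)=wLK_w+K_{w\bw}=-W$.
\end{prf}

\subsection{Regularity}

The first result adapts the Evans--Krylov theorem of~\cite{sw} to the presence of a source.

\begin{prp}\label{ek}
Suppose that on the unit ball of $\C^{n+1}$ we have $g\geq\Id$, $Q\leq A$ and $|\sigma_i|+|\sigma_{i\bj}|+|\sigma_{i\bw}|\leq A$. Then $|\nabla g|\leq C(n,A)$ on the ball of radius $1/2$. If $\sigma=0$, all higher derivatives of $g$ are bounded there as well.
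\end{prp}
\begin{prf}
The hypotheses bound $g$ and $V=(K_{i\bw})$, and they make $L$ uniformly elliptic. Suppose that the estimate fails along a sequence of solutions. Choose points maximising $(3/4-|x|)\,|\nabla g(x)|$, and rescale by $K\mapsto\nu^2K(\cdot/\nu)$ around them. We obtain solutions on balls exhausting $\C^{n+1}$ with $|\nabla g|\leq2$ and $|\nabla g(0)|=1$. The bounds on $g$ and $V$ are unchanged, while $\sigma_i$, $\sigma_{i\bj}$ and $\sigma_{i\bw}$ tend to zero uniformly.

By~(\ref{diff}), $Lg$ and $LV$ are bounded. So a subsequence of $(g,V)$ converges in $C^1_{loc}$ and weakly in $W^{2,q}_{loc}$ for every $q<\infty$. By Lemma~\ref{sub} (ii), each $P_{\xi,p}$ is in the limit a bounded subsolution of a uniformly elliptic operator on $\C^{n+1}$.

Apply the weak Harnack inequality~\cite[Theorem 9.22]{gt} to $\sup P_{\xi,p}-P_{\xi,p}$. It shows that $P_{\xi,p}$ tends to its supremum in normalised measure on balls of radius tending to infinity. By polarisation, the Hermitian form $P$ converges in the same sense to a constant form $P^\infty$, and $P\leq P^\infty$ everywhere. Both forms have determinant $1$, so they are equal. Thus $g$ is constant, which contradicts $|\nabla g(0)|=1$.

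For $\sigma=0$, the higher derivatives follow from~(\ref{diff}) by elliptic bootstrapping.
\end{prf}

Write $K=|z|^2-|w|^2+u$. The equation with $\sigma=0$ becomes
\begin{equation}\label{hom}
u_{w\bw}+\det(\Id+u_{i\bj})-1=0.
\end{equation}
If we extend the determinant by zero outside the positive cone, the left hand side is degenerate elliptic. Near the zero Hessian it is smooth and uniformly elliptic. Savin's small perturbation theorem~\cite[Theorem 1.1]{sa}, followed by Schauder estimates, therefore gives the next result.

\begin{thm}\label{savin}
There is $\eta_0=\eta_0(n)>0$ with the following property. If $u$ is a smooth solution of~{\rm(\ref{hom})} on the unit ball with $g>0$ and $|u|\leq\eta_0$, then $|\nabla^lu|\leq C_l\sup|u|$ on the ball of radius $1/2$.
\end{thm}

We also use the Chern--Levine--Nirenberg inequality~\cite[Ch.~III, \S3]{de}. If $u$ is smooth and plurisubharmonic on $B_{2R}$ and $e_l$ denotes the $l$--th elementary symmetric function, then
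\begin{equation}\label{cln}
\int_{B_R}e_l(u_{i\bj})\,dz\leq CR^{2n}\Big(R^{-2}\osc_{B_{2R}}u\Big)^l,\qquad1\leq l\leq n.
\end{equation}

\section{Existence}\label{exist}

Here is the main theorem.

\begin{thm}\label{central}
Let $n\geq2$, let $f_1,\ldots,f_p$ be non--constant polynomials on $\C^n$, and let $N_1,\ldots,N_p>0$. There is a locally integrable real function $K$ on $\C^{n+1}$, depending only on $z$ and $|w|$, with the following properties.

{\rm(i)} $K$ is smooth for $w\neq0$, and $K+s\log|w|^2$ extends smoothly across $\{w=0\}\setminus Z$. Hence $g$ is smooth on $\C^{n+1}\setminus Z$. It satisfies $g\geq\Id$.

{\rm(ii)} The functions $g$ and $W=\det g$ are locally integrable on $\C^{n+1}$, and
\[
K_{i\bj}=g_{i\bj},\qquad K_{w\bw}+W=-\pi s(z)\delta_0(w)
\]
hold in the sense of distributions.

{\rm(iii)} Wherever $\varrho\geq1$, we have $|\nabla^l(g-\Id)|\leq C_l\,\varrho^{-2-l}$ for all $l\geq0$. The constants depend only on $l$, $n$, the charges and the degrees.
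\end{thm}

\begin{cor}
The manifold $\C^{n+1}\setminus Z$ carries an integrable generalised Calabi--Yau metric with $dH=4\pi^2\sum N_a[Z_a]$ on $\C^{n+1}$. As $\varrho\to\infty$, the metric is Euclidean up to $O(\varrho^{-2})$, while $\phi=O(\varrho^{-2})$ and $H=O(\varrho^{-3})$.

In particular, for every algebraic curve in $\C^2$ and any positive charges on its components, there are fully localised, asymptotically flat, supersymmetric solutions for NS5--branes and for D5--branes wrapping that curve.
\end{cor}

The corollary follows from Proposition~\ref{reduce}, (\ref{charge}) and~(\ref{dfive}). The rest of this section proves the theorem.

\subsection{Smeared sources}

Let $k\geq2$ be a large integer. Choose a smooth radial function $\beta\geq0$ of integral $\pi$ supported in $|w|<1$, and put $\beta_k=k^2\beta(kw)$. Let $\Gamma_k$ be the radial function with $\Delta_w\Gamma_k=-\beta_k$ which equals $-\log|w|^2$ for $|w|\geq1/k$. Let $\ep(w)=\ep_0(|w|/k)$, where $\ep_0$ is smooth with values in $[0,1]$, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. We consider
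\begin{equation}\label{approx}
u_{w\bw}+\det(\Id+u_{i\bj})-1-\ep u=-S,\qquad S=\beta_k(w)\,s_{1/k}(z).
\end{equation}
This is~(\ref{inhom}) for $K=|z|^2-|w|^2+u$ and $\sigma=S-\ep u$. The term $\ep u$ plays the part of a boundary condition at $|w|\approx k$.

\begin{lem}\label{mp}
Let $L'=\Delta_w+a^{i\bj}\partial_i\db_j$ with $a\geq0$ bounded, and let $X$ be a $C^2$--function which is bounded above.

{\rm(i)} If $(L'-\ep)X\geq-A$ on $\C^{n+1}$ for a constant $A\geq0$, then $X\leq CAk^2$.

{\rm(ii)} If $L'X\geq0$ on a closed set $U$ on which $|w|$ is bounded, then $\sup_UX\leq\sup_{\partial U}X$.
\end{lem}
\begin{prf}
Let $\gamma$ be a smooth function which equals $|w|^2$ for $|w|\leq2$ and is constant near infinity. For a large constant $C_0$, the function $B=k^2(C_0-\gamma(w/k))$ satisfies
\[
k^2\leq B\leq Ck^2,\qquad(\Delta_w-\ep)B\leq-1.
\]
For $0<\delta'\ll\delta$, the function $X-(A+\delta)B-\delta'(1+|z|^2+|w|^2)^{1/2}$ attains its maximum, and that maximum cannot be positive. This gives (i). For (ii), note that $X+\delta|w|^2-\delta'(1+|z|^2)^{1/2}$ has no interior maximum.
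\end{prf}

The barrier $B$ also shows that the semigroup $e^{t(\Delta_w-\ep)}$ decays exponentially on bounded functions. This semigroup is positive and dominated by $e^{t\Delta_w}$. The linear equation $(\Delta-\ep)u^0=-S$ is solved by
\begin{equation}\label{lin}
u^0(z,w)=\int_0^\infty\big(e^{t(\Delta_w-\ep)}\beta_k\big)(w)\,\big(e^{t\Delta_z}s_{1/k}\big)(z)\,dt.
\end{equation}
This function is plurisubharmonic in $z$. For fixed $k$, its $z$--derivatives are bounded together with all their derivatives. The nonlinear part of~(\ref{approx}) is
\[
q(u)=\sum_{l=2}^ne_l(u_{i\bj}).
\]

\begin{prp}\label{smear}
Equation~{\rm(\ref{approx})} has a solution $u=u^0+v$, radial in $w$, such that $v$ and all its derivatives are bounded. It satisfies
\begin{equation}\label{crude}
g\geq\Id,\qquad Q\leq k^C,\qquad0\leq v\leq G*q(u),
\end{equation}
where $G$ is the Green function of $\Delta$, a positive multiple of $|x|^{-2n}$.
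\end{prp}
\begin{prf}
Replace $S$ by $\tau S$ with $\tau\in[0,1]$. We seek $u=\tau u^0+v$, where $v$ lies in the space $C^{2,\alpha}_b$ of functions with finite global H\"older norm and $g$ is uniformly positive. For $\tau=0$ we take $v=0$. By Schauder theory, all derivatives of any such solution $v$ are bounded. Lemma~\ref{mp} (i) shows that the solution is unique, hence radial.

The same lemma and Schauder estimates give an a priori bound for $L-\ep:C^{2,\alpha}_b\to C^{0,\alpha}_b$. Deforming this operator to $\Delta-\ep$ shows that it is invertible. So the set of $\tau$ admitting a solution is open. We show that it is closed by proving estimates independent of $\tau$.

{\em The lower bound.} Let $\theta$ have Euclidean length $1$, and put $X=|\theta|_g^2$. Since $(\sigma_{i\bj})\geq-\ep(g-\Id)$, Lemma~\ref{sub} (i) gives
\[
LX\geq\ep(X^2-X)\geq\ep(X-1).
\]
By Lemma~\ref{mp}, $X\leq1$. Thus $g\geq\Id$, which means that $u$ is plurisubharmonic in $z$.

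{\em The bounds on $v$.} We have $(\Delta-\ep)v=-q(u)\leq0$. Representing $v$ by the semigroup gives $0\leq v\leq G*q(u)$. We also have $(L'-\ep)v=-q(\tau u^0)$, where $L'$ is the mean of the linearised operators along the segment from $\tau u^0$ to $u$. Hence $v$ is bounded in terms of $k$.

{\em The bound on $Q$.} The derivatives $S_i$, $S_{i\bj}$ and $S_{i\bw}$ are bounded by a power of $k$. As $(L-\ep)u_i=-\tau S_i$, so is $|\partial_zu|$. In Lemma~\ref{sub} (ii) with $p=0$ we insert
\[
\sigma_{i\bj}=\tau S_{i\bj}-\ep(g-\Id)_{i\bj},\qquad\sigma_{i\bw}=\tau S_{i\bw}-\ep_\bw u_i-\ep K_{i\bw}.
\]
Using $W\geq1$ and $(S_{i\bj})\geq0$, we obtain $LQ\geq-AQ$ with $1\leq A\leq k^C$. After enlarging $A$ we also have
\[
L|\partial_zu|^2\geq\sum_i|K_{i\bw}|^2+W\tr\big(g^{-1}(g-\Id)^2\big)-A\geq W(Q-2n)-A.
\]
So the bounded function $Y=Q+2A|\partial_zu|^2$ satisfies $LY\geq A(Q-4n-2A)$ wherever $Q\geq2n$. There is a sequence of points along which $Y\to\sup Y$ and $\limsup LY\leq0$, as one sees by subtracting a small multiple of $(1+|z|^2+|w|^2)^{1/2}$. Along it, $\limsup Q\leq4n+2A$. Hence $Q\leq Y\leq k^C$ everywhere.

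Now $\sigma_i$, $\sigma_{i\bj}$ and $\sigma_{i\bw}$ are bounded, so Proposition~\ref{ek} bounds $\nabla g$. The equation $(\Delta-\ep)v=-q(u)$ then bounds $v$ in $C^{2,\alpha}_b$, and differentiating~(\ref{approx}) bounds its higher derivatives. This proves closedness.
\end{prf}

From now on $u$ is this solution and $q=q(u)$. Constants $C$ do not depend on $k$.

\subsection{The oscillation estimate}

Put $\Lambda(t)=\log(2+1/t)$.

\begin{prp}\label{osc}
Let $R\geq1$, let $B_R$ be any ball, and let $|w|\leq R$. Then
\[
\osc_{B_R}u(\cdot,w)\leq C\Lambda(|w|/R)^2,\qquad R^{-2n}\int_{B_R}v(z,w)\,dz\leq CR^{-2}.
\]
Consequently, by~{\rm(\ref{cln})},
\begin{equation}\label{mass}
R^{-2n}\int_{B_R}(W-1)(z,w)\,dz\leq CR^{-2}\Lambda(|w|/R)^{2n}.
\end{equation}
\end{prp}
\begin{prf}
All balls below have a common centre $z_0$. By~(\ref{lin}) and Lemma~\ref{pot} (iv), the oscillation of $u^0(\cdot,w)$ on $B_{3R}$ is at most $C(\beta_k*\kappa)(w)$, where
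\[
\kappa(w)=\int_0^\infty t^{-1}e^{-|w|^2/t}\log(1+R/\sqrt t)\,dt\leq C\Lambda(|w|/R)^2.
\]
Convolution with $\beta_k$ preserves a bound of this form. So for all $w$,
\begin{equation}\label{osclin}
\osc_{B_{3R}}u^0(\cdot,w)\leq C\Lambda(|w|/R)^2.
\end{equation}
Let $o_R(w)$ be the oscillation of $u(\cdot,w)$ on $B_{2R}$, and let $v_R(w)$ be the mean of $v(\cdot,w)$ over $B_{3R}$. We bound $u$ from below by $u^0$, and from above by its means over balls of radius $R$ in $z$. This gives
\begin{equation}\label{oscu}
o_R(w)\leq\osc_{B_{3R}}u^0(\cdot,w)+Cv_R(w).
\end{equation}

Set $\Omega_R=B_R\times\{|w|<R\}$ and
\[
\mu(R)=\sup_{z_0}R^{-2n}\int_{\Omega_R}q,\qquad E(R)=\sum_{i\geq0}\mu(2^iR).
\]
We average the inequality $v\leq G*q$ over $B_{3R}$. Splitting the complement of $\Omega_{8R}$ into dyadic shells, we get for $|w|\leq R$
\begin{equation}\label{green}
v_R(w)\leq CR^{-2n}\int_{\Omega_{8R}}\Lambda(|w-w'|/R)\,q(z',w')\,dz'dw'+CE(8R).
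\end{equation}
Let $\|\cdot\|_r$ denote the $L^r$--norm for normalised area on the disc $|w|<R$. By Minkowski's inequality, (\ref{osclin}), (\ref{oscu}) and~(\ref{green}) imply
\begin{equation}\label{lp}
\|o_R\|_r\leq C_r\big(1+E(8R)\big),\qquad1\leq r<\infty.
\end{equation}
On the other hand, $q$ involves only the $e_l$ with $l\geq2$. So~(\ref{cln}) gives for $R\geq1$
\begin{equation}\label{slice}
\int_{B_R}q(z,w)\,dz\leq CR^{2n-4}\big(1+o_R(w)\big)^n.
\end{equation}
Integrating in $w$, we arrive at
\begin{equation}\label{recursion}
\mu(R)\leq C_*R^{-2}\big(1+E(8R)\big)^n,
\end{equation}
with $C_*$ independent of $k$.

For fixed $k$ the function $v$ is bounded. Then~(\ref{osclin}), (\ref{oscu}) and~(\ref{slice}) show that $\mu(R)=O(R^{-2})$, with a constant depending on $k$. In particular, $E(R)\leq1$ for all sufficiently large $R$.

Choose a power of two $R_0$ with $2^{n+1}C_*R_0^{-2}\leq1$. Let $R\geq R_0$ be a power of two with $E(2R)\leq1$. Then~(\ref{recursion}) applies at all scales $2^iR$ with $E(2^{i+3}R)\leq1$, and gives
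\[
E(R)\leq2^{n+1}C_*R^{-2}\leq1.
\]
By descending induction this holds for all powers of two $R\geq R_0$. Since $\int_{\Omega_R}q$ increases with $R$, we conclude that $E(R)\leq CR^{-2}$ for all $R\geq1$.

Finally, use~(\ref{lp}) with $r=2n$ and~(\ref{slice}), both at scale $8R$. The Cauchy--Schwarz inequality in~(\ref{green}) then gives $v_R(w)\leq CR^{-2}$ for all $|w|\leq R$. Together with~(\ref{osclin}) and~(\ref{oscu}), this proves the proposition.
\end{prf}

\subsection{Estimates far from the branes}

\begin{prp}\label{far}
There is $R_1\geq1$, independent of $k$, with the following property. Let $R\geq R_1$ and $k\geq|w_0|+20R$, and suppose that
\[
{\rm(A)}\quad|w_0|\geq10R\qquad\mbox{or}\qquad{\rm(B)}\quad|w_0|\leq10R\ \mbox{ and }\ \varrho_\Sigma(z_0)\geq90R.
\]
Then $|\nabla^l(g-\Id)|\leq C_lR^{-2-l}$ at $(z_0,w_0)$. In case {\rm(A)} we also have $|u_{iw}|+|u_{i\bw}|\leq CR^{-2}$ at that point.
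\end{prp}
\begin{prf}
Let $D=B_{2R}(z_0)\times\{|w-w_0|<2R\}$. Put $\hat u=u$ in case (A), and $\hat u=u-s\,(\Gamma_k+\log R^2)$ in case (B). In both cases $\hat u$ solves~(\ref{hom}) on $D$ and has the same complex Hessian in $z$ as $u$. We claim that
\begin{equation}\label{hatosc}
\osc_{B_{2R}}\hat u(\cdot,w)\leq C\qquad\mbox{for }|w-w_0|<2R.
\end{equation}

In case (A), this is Proposition~\ref{osc} at scale $|w|$. In case (B), the function $\hat u^0=\hat u-v$ is harmonic on $B_{20R}\times\{|w|<20R\}$. For $e\in\C^n$ with $|e|\leq6R$, the difference $\hat u^0(z+e,w)-\hat u^0(z,w)$ is harmonic on $B_{10R}\times\{|w|<20R\}$. By~(\ref{osclin}) and Lemma~\ref{pot} (ii), it is bounded there by $C\Lambda(|w|/R)^2$. The mean value property bounds it by $C$ on $B_{3R}\times\{|w|<15R\}$. We now obtain~(\ref{hatosc}) as in~(\ref{oscu}), using the bound on the means of $v$.

Let $\bar u(w)=(\hat u(\cdot,w)*\chi_R)(z_0)$. Since $\hat u_{w\bw}=1-W$, inequalities~(\ref{cln}) and~(\ref{hatosc}) give $|\bar u_{w\bw}|\leq CR^{-2}$. So on $|w-w_0|<2R$, the function $\bar u$ differs by at most $C$ from a harmonic function $a(w)$. Then $\hat u-a$ solves~(\ref{hom}) and is bounded by $C$ on $D$. After rescaling to unit size it is bounded by $CR^{-2}$, and Theorem~\ref{savin} applies once $R$ is large.
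\end{prf}

\subsection{Estimates near the branes}

By Lemma~\ref{pot} (ii) and $g\geq\Id$, there is a constant $C_1$ such that
\begin{equation}\label{cost}
Ls_R\leq C_1R^{-2}W\qquad\mbox{for all }R>0.
\end{equation}
We fix $R\geq200R_1$ with $C_1R^{-2}\leq1/2$, and take $k\geq4R$. Constants may now depend on $R$.

Where $\varrho_\Sigma\geq1/k$ and $|w|\leq k$, the function
\[
\widetilde K=K-s\,\Gamma_k
\]
solves~(\ref{inhom}) with $\sigma=0$. It has the same $g$, and hence the same operator $L$, as $K$. Let $\widetilde Q$ be the quantity $Q$ formed with $\widetilde K$.

\begin{prp}\label{near}
There is a constant $C$ such that, for $|w|\leq R$,
\[
Q\leq C|w|^{-C}\ \mbox{ if }|w|\geq1/k,\qquad\widetilde Q\leq C\big(1+\varrho_\Sigma^{-1}\big)^C\ \mbox{ if }\varrho_\Sigma\geq2/k.
\]
\end{prp}
\begin{prf}
On $1/k\leq|w|\leq R$ we have $\sigma=0$. By Lemma~\ref{sub} (iii), $\log Q+A\log|w|$ is a subsolution of $L$ for any constant $A$. On $|w|=R$, Proposition~\ref{far} (A) gives $Q\leq C$. On $|w|=1/k$ we have $Q\leq k^C$ by~(\ref{crude}). For $A$ large, independent of $k$, the subsolution is therefore uniformly bounded above on the boundary. Lemma~\ref{mp} (ii) proves the first estimate.

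For the second, we work on $U=\{\varrho_\Sigma\geq2/k,\ |w|\leq R\}$ and put $b=-w\widetilde K_w$. As $\widetilde K$ is radial in $w$ and $\widetilde K_{w\bw}=-W$,
\[
b(z,w)=\frac1\pi\int_{|w'|<|w|}W(z,w')\,dw'.
\]
Thus $b$ is real, non--negative and increasing in $|w|$. By Lemma~\ref{sub} (iii),
\begin{equation}\label{gain}
Lb=W.
\end{equation}

We next bound $b$ from above. On $|w|=R$ we have $b=R^2-wu_w-s$. By Proposition~\ref{far} (A), $u_w$ differs there from $(u*\chi_R)_w$ by at most $C$, where the convolution is taken in $z$. Integrating~(\ref{approx}) over the disc of radius $R$ and using~(\ref{mass}), we find on $|w|=R$
\[
-w(u*\chi_R)_w=s_{1/k}*\chi_R+\frac1\pi\int_{|w'|<R}(W-1)*\chi_R\;dw'\leq s_R+C.
\]
By monotonicity in $|w|$, it follows that
\begin{equation}\label{bbound}
0\leq b\leq s_R-s+C\qquad\mbox{on }U.
\end{equation}

Now consider
\[
\Psi=\log\widetilde Q+A\big(s-s_R+C_1R^{-2}b\big).
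\]
On $U$ we have $Ls=0$. Hence Lemma~\ref{sub} (iii), (\ref{cost}) and~(\ref{gain}) give $L\Psi\geq0$. By~(\ref{bbound}) and the choice of $R$,
\[
\Psi\leq\log\widetilde Q-\tfrac12A\,(s_R-s)+CA.
\]
Moreover $\widetilde Q\leq2Q+2|\partial_zs|^2|\partial_\bw\Gamma_k|^2$. So $\widetilde Q\leq k^C$ on $U$, and $\widetilde Q\leq C(1+\varrho_\Sigma^{-2})$ on $|w|=R$. Therefore $\Psi$ is bounded above on $U$. On both parts of $\partial U$, Lemma~\ref{pot} (iii) yields
\[
\log\widetilde Q\leq C+C\log\big(1+\varrho_\Sigma^{-1}\big)\leq C+C(s_R-s).
\]
For $A$ large, independent of $k$, we conclude that $\Psi\leq C$ on $\partial U$, and hence on $U$ by Lemma~\ref{mp} (ii). Since $b\geq0$, this gives $\log\widetilde Q\leq C+A(s_R-s)$. The upper bound in Lemma~\ref{pot} (iii) finishes the proof.
\end{prf}

\subsection{Removing the smearing}

We now write $u_k$, $g_k$ and $W_k$ to display the dependence on $k$. Put $\bar u_k(w)=(u_k(\cdot,w)*\chi)(0)$. This function is radial. By~(\ref{approx}) and~(\ref{mass}), $w\,\partial_w\bar u_k$ is bounded on bounded sets, uniformly for large $k$. Together with Proposition~\ref{osc}, this shows that on every compact subset of $\C^{n+1}$, for large $k$,
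\begin{equation}\label{dominate}
|u_k-\bar u_k(1)|\leq C'\Lambda(|w|)^2,
\end{equation}
where $C'$ depends on the subset but not on $k$. Let $K_k=|z|^2-|w|^2+u_k-\bar u_k(1)$.

By Propositions~\ref{ek}, \ref{far} and~\ref{near}, all derivatives of $g_k$ are uniformly bounded on compact subsets of $\C^{n+1}\setminus Z$. Near a point with $w\neq0$ we have $\Delta K_k=\tr g_k-W_k$ for large $k$. Near a point of $\{w=0\}\setminus Z$, the same equation holds for $K_k-s\Gamma_k$. By~(\ref{dominate}) these functions are bounded in $L^1_{loc}$, so they are bounded in $C^\infty_{loc}$. A subsequence of $K_k$ therefore converges to a function $K$ with property (i). By~(\ref{dominate}), it also converges in $L^1_{loc}(\C^{n+1})$.

We have $\tr g_k\leq nW_k$. By~(\ref{mass}), for any fixed ball,
\[
\int_{B_R\times\{|w|<\delta\}}W_k\leq C'\int_{|w|<\delta}\Lambda(|w|)^{2n}\,dw.
\]
The right hand side is independent of $k$ and tends to zero with $\delta$. Hence $g_k\to g$ and $W_k\to W$ in $L^1_{loc}(\C^{n+1})$; in particular, no mass concentrates on $w=0$. On any compact set $\ep$ vanishes for large $k$, and $S\to\pi s(z)\delta_0(w)$ as distributions. Passing to the limit in~(\ref{approx}) proves (ii).

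At a point with $\varrho\geq100R_1$, one of the cases of Proposition~\ref{far} applies with $R=\varrho/100$, and gives (iii). At a point with $1\leq\varrho\leq100R_1$, either $|w|\geq1/2$ or $\varrho_\Sigma\geq1/2$. Proposition~\ref{near} then bounds $Q$ or $\widetilde Q$ uniformly on a ball of radius $1/4$, and (iii) follows from Proposition~\ref{ek}. This proves Theorem~\ref{central}.\hfill$\blacksquare$

\begin{rmk}
The constants in Propositions~\ref{osc}, \ref{far} and~\ref{near} depend on the polynomials only through their degrees. The estimates are therefore uniform when branes move, collide or develop singularities.
\end{rmk}

\begin{ex}
Take $n=2$ and $s=N_1\log|z_1|^2+N_2\log|z_2|^2$. We obtain two orthogonal stacks of fivebranes meeting along $\R^{1,3}$, each localised in all four of its transverse directions. This is the D5$\perp$D5 intersection studied perturbatively in~\cite{gkmt}. A product of linear functions gives any finite number of stacks along complex lines in $\C^2$. The polynomial $z_1z_2-t$ gives the smooth brane into which two stacks of equal charge recombine, with estimates that are uniform as $t\to0$.
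\end{ex}

\end{document}
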